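\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\CSP}{CSP}
\newcommand{\SDm}{\ensuremath{\mathrm{SD}(\wedge)}}
\newcommand{\tempA}{\mathbf A}
\newcommand{\algA}{\mathbb A}
\newcommand{\clo}{\mathcal C}
\newcommand{\tuple}[1]{\mathbf{#1}}

\title{A short proof that SLAC solves\\every CSP of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kozik [LICS'16] proved that Singleton Linear Arc Consistency (SLAC) solves
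  every Constraint Satisfaction Problem of bounded width. His proof, like the
  later proofs of Zhuk and of Brady, repeatedly shrinks an instance and shows
  that enough consistency survives.

  We give a short proof in which the instance is never changed. A Helly
  property allows the variables to be evaluated greedily, in any order. We
  derive this property directly from the definition of congruence meet
  semi-distributivity, using one ternary operation and two lemmas on relations
  of arity two and three. No structure theory of finite algebras is assumed.
\end{abstract}

\section{Introduction}
The Constraint Satisfaction Problem asks for values of given variables which
put prescribed tuples of variables into prescribed relations. Following Feder
and Vardi~\cite{FV} one fixes a finite relational structure $\tempA$, the
\emph{template}, and writes $\CSP(\tempA)$ for the problem whose relations
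come from $\tempA$. The template has \emph{bounded width} if, for some fixed
$k$, local consistency checking on $k$ variables at a time refutes all its
unsolvable instances.

Larose and Z\'adori~\cite{LZ} showed that the algebra of such a template
generates a congruence meet semi-distributive variety. The converse is due to
Barto and Kozik~\cite{BW} and to Bulatov~\cite{Bul}. Kozik~\cite{Kozik} (see
also~\cite{KozikJ}) then proved that a very weak test, Singleton Linear Arc
Consistency, suffices for all these templates. This answered a question of
Chen, Dalmau and Gru{\ss}ien~\cite{CDG}.

We know of three approaches to Kozik's theorem. The original one finds a
smaller SLAC instance inside a given one, with separate arguments for instances
with and without absorption. It relies on the Absorption
Theorem~\cite{Cyclic}, on a theorem about constant tuples in absorbing
relations~\cite{BKW}, and on a description of subdirect products
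from~\cite{BW}. Zhuk~\cite{Strong} gave a self-contained proof. He develops
three types of strong subalgebras (binary absorbing, central and polynomially
complete), determines how they project and interact, and builds a sequence of
reductions of the instance by means of tree coverings. Brady~\cite[Section
3.15]{Brady} passes to a reduct, organizes chains of strong subalgebras into
\emph{stable} subalgebras, proves a Helly property for them, and uses it to
shrink the domains. A recent exposition of the theorem can be found
in~\cite[Section 15]{Bodirsky}.

The works of Zhuk and Brady are the closest to this paper. In particular our
Theorem~\ref{thm:convex} is a form of Brady's stability theorem~\cite[Theorem
3.15.6]{Brady}, and we claim no novelty for its statement. Our contribution is
the short route to it and from it, which rests on four simplifications.
\begin{enumerate}
  \item The instance is never reduced. There are no tree patterns or coverings,
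    and no consistency has to be restored. The whole argument about instances
    takes three paragraphs.
  \item We pass to a clone which is minimal with respect to a simple linear
    condition. In this clone one ternary operation witnesses all the absorption
    we need, so the binary absorbing and the central case become one. For
    minimal Taylor clones a similar operation is obtained in~\cite{Minimal}
    with the help of cyclic terms; here the argument is elementary.
  \item Algebras without absorption are examined only through their binary and
    ternary relations. Polynomial completeness and loop lemmas do not appear.
  \item We never prove that stable subalgebras are preserved by homomorphic
    images. We add the images to the family, and a fibre product shows that the
    Helly property persists.
\end{enumerate}
Other borrowed ideas are credited where they are used, and are proved in full.
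The algebraic form of the theorem uses no cited result. To state it for
templates of bounded width we quote, as~\cite{Kozik} does, the necessary
condition of Larose and Z\'adori.

Sections~\ref{sect:cons} and~\ref{sect:alg} fix the notation.
Section~\ref{sect:main} states the main theorem and outlines its proof.
Sections~\ref{sect:clone}--\ref{sect:plain} develop the tools, and
sections~\ref{sect:convex} and~\ref{sect:solution} complete the proof. The
appendix covers the weaker $pq$ consistency from the appendix of~\cite{Kozik}.

\section{Instances and local consistency}\label{sect:cons}
\subsection{Instances and path-patterns}
An \emph{instance} has finitely many variables, a non-empty finite domain $A_x$
for each variable $x$, and finitely many constraints $((x_1,\dotsc,x_n),R)$
with $R\subseteq A_{x_1}\times\dotsb\times A_{x_n}$. A variable may occur
several times in a constraint. A \emph{solution} is a choice of elements
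$a_x\in A_x$ with $(a_{x_1},\dotsc,a_{x_n})\in R$ for all constraints. The
instance is \emph{$1$-consistent} if each such $R$ projects onto each
$A_{x_i}$.

A \emph{step} from $x_i$ to $x_j$ is a constraint as above together with two
positions $i,j$. It takes a set $K\subseteq A_{x_i}$ to
$\{r_j: r\in R,\ r_i\in K\}$. A \emph{path-pattern} $p$ from $x$ to $y$ is a
sequence of consecutive steps leading from $x$ to $y$. If $x=y$ it is a
\emph{cycle at $x$}, and it may then be empty. We write $K+p$ for the result of
applying the steps of $p$ to $K$, write $p+q$ for concatenation, and write $-p$
for $p$ traversed backwards. Thus $b\in\{a\}+p$ if and only if $a\in\{b\}-p$.

\subsection{Singleton Linear Arc Consistency (SLAC)}
\begin{definition}\label{def:slac}
  A \emph{SLAC instance} is a $1$-consistent instance in which $a\in\{a\}+p$
  for every variable $x$, every $a\in A_x$ and every cycle $p$ at $x$.
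\end{definition}
This is the description given in~\cite[Section 5.1]{Kozik}; in~\cite{Strong}
such instances are called cycle-consistent. The SLAC algorithm tentatively sets
$x$ to $a$ and propagates along path-patterns within the current domains. If an
empty set appears it deletes $a$ from $A_x$, and it \emph{derives a
contradiction} when a domain becomes empty. A value is deleted whenever it has
no support in some constraint or cannot return to itself along some cycle. So
if the algorithm halts without a contradiction, the restriction to the
remaining values is a SLAC instance.

\section{Algebraic notions}\label{sect:alg}
We use the standard notions of subuniverse, product, homomorphism, congruence
and variety. We write $R\le B$ when $R$ is a subuniverse of $B$, and usually
denote an algebra and its universe by the same letter. A subuniverse of a
product is \emph{subdirect} if it projects onto every factor, and \emph{full}
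if it is the whole product. An algebra is \emph{simple} if it has exactly two
congruences.

All our algebras are \emph{idempotent}, that is, their operations satisfy
$t(x,\dotsc,x)=x$. Consequently a relation defined from subuniverses by
conjunction, existential quantification and fixing of coordinates is again a
subuniverse.

A \emph{clone} is a set of operations which contains the projections and is
closed under composition. A \emph{reduct} of an algebra $\algA$ is an algebra
$(A;\clo)$, where $\clo$ is a subclone of the clone of term operations of
$\algA$. We call $\algA$ an \emph{\SDm{} algebra} if the congruences of every
algebra in the variety it generates satisfy
\[
  \alpha\wedge\beta=\alpha\wedge\gamma
  \quad\Longrightarrow\quad
  \alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma).
\]

An instance is \emph{over $\algA$} if its domains and constraint relations are
subuniverses of powers of $\algA$. It is then over every reduct of $\algA$ as
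well. The \emph{algebra of a template} $\tempA$ consists of all idempotent
operations preserving the relations of $\tempA$. Any instance whose domains and
relations are primitive positive definable (pp-definable) in $\tempA$ is over
this algebra. A template is a \emph{core} if all its endomorphisms are
bijective, and a \emph{rigid core} if the identity is its only endomorphism.

\begin{fact}[{\cite{LZ}, with \cite[Theorem 9.10]{HM}}]\label{fact:LZ}
  The algebra of a core template of bounded width is an \SDm{} algebra.
\end{fact}

\section{The main theorem and an outline of its proof}\label{sect:main}
We prove the following theorem, which contains Theorem 6.1 of~\cite{Kozik}.
\begin{theorem}\label{thm:main}
  If $\algA$ is a finite idempotent \SDm{} algebra, then all SLAC instances
  over $\algA$ are solvable.
\end{theorem}
The other two formulations, Theorem 3.3 and Corollary 3.1 of~\cite{Kozik},
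follow in the usual way.
\begin{corollary}
  Let $\tempA$ be a template of bounded width. If $\tempA$ is a rigid core,
  then all SLAC instances with domains and relations pp-definable in $\tempA$
  are solvable. For arbitrary $\tempA$ of bounded width, the SLAC algorithm
  refutes all unsolvable instances of $\CSP(\tempA)$.
\end{corollary}
\begin{proof}
  The first part is Fact~\ref{fact:LZ} together with Theorem~\ref{thm:main}.
  For the second, suppose the algorithm halts with a SLAC instance. Retract
  $\tempA$ onto a core $\tempA'$, which also has bounded width. Apply the
  retraction to all domains and relations of the instance, and close the images
  under the operations of the algebra of $\tempA'$. Both changes preserve
  Definition~\ref{def:slac}, as one sees by applying the retraction, or an
  operation, to the witnessing tuples. Theorem~\ref{thm:main} gives a solution.
  The new relations lie inside those of $\tempA'$, so it solves the original
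  instance.
\end{proof}

All the algebra needed for Theorem~\ref{thm:main} is contained in one
statement, which does not mention instances.
\begin{theorem}\label{thm:convex}
  Every finite idempotent \SDm{} algebra has a reduct with the following
  property. In each finite algebra of the variety generated by the reduct one
  can choose a family of non-empty subsets, called \emph{convex}, so that:
  \begin{enumerate}
    \item[(C1)] the universe is convex, and images and preimages of convex sets
      under surjective homomorphisms are convex;
    \item[(C2)] if convex subsets of an algebra intersect pairwise, then their
      intersection is convex, and in particular non-empty;
    \item[(C3)] every convex set contains a one-element convex set.
  \end{enumerate}
\end{theorem}
Given this theorem we evaluate the variables one by one. The values chosen so
far propagate to pairwise intersecting convex subsets of the next domain, and
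(C2) and (C3) supply the next value. This is done in
section~\ref{sect:solution}, which can be read now.

To prove Theorem~\ref{thm:convex} we choose the reduct
(section~\ref{sect:clone}) and a ternary operation $m$ in it
(section~\ref{sect:abs}). Simple algebras in which no proper subuniverse
absorbs with respect to $m$ turn out to have very few subdirect binary and
ternary relations (section~\ref{sect:plain}). Convex sets are then built from
absorbing subuniverses and from fibres of homomorphisms onto such simple
algebras (section~\ref{sect:convex}).

\section{Tools: a minimal clone}\label{sect:clone}
\subsection{Measures}
We use meet semi-distributivity only through the following notion. It is a
variant of the classical description of \SDm{} by linear identities that fail
in vector spaces~\cite[Theorem 9.10]{HM}. Below, $x$ and $y$ also denote the
two binary projections.
\begin{definition}
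  A \emph{measure} on a clone is a map $\lambda$ from its binary operations to
  an abelian group such that, for every ternary operation $t$ of the clone,
  \begin{equation}\label{eq:measure}
    \lambda\bigl(t(x,x,y)\bigr)
    =\lambda\bigl(t(x,y,y)\bigr)+\lambda\bigl(t(y,x,y)\bigr).
  \end{equation}
  The clone \emph{counts} if it has a measure with $\lambda(x)\neq0$.
\end{definition}
For example, the clone of an affine space counts, with the coefficient of $x$
as a measure. Every measure has $\lambda(y)=0$, by~\eqref{eq:measure} for the
third projection.

\begin{lemma}\label{lem:count}
  The clone of an \SDm{} algebra does not count.
\end{lemma}
\begin{proof}
  Let $\lambda$ be a measure and let $F$ be the algebra of ternary term
  operations. The maps $\mu_1,\mu_2,\mu_3$ sending $t\in F$ to $t(x,y,y)$,
  $t(y,x,y)$, $t(x,x,y)$ are homomorphisms. Let $\theta_i$ be the largest
  congruence of $F$ contained in the equivalence $\ker(\lambda\circ\mu_i)$,
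  that is, the join of all such congruences. It contains $\ker\mu_i$.

  By~\eqref{eq:measure} any two of the maps $\lambda\circ\mu_i$ determine the
  third. Hence $\theta_3\wedge\theta_1=\theta_3\wedge\theta_2$, and so
  $\theta_3\wedge(\theta_1\vee\theta_2)\le\theta_1$. The projections
  $\pi_1,\pi_2,\pi_3\in F$ satisfy $\pi_1\mathrel{\theta_3}\pi_2$ and
  $\pi_1\mathrel{\theta_2}\pi_3\mathrel{\theta_1}\pi_2$. Therefore
  $\pi_1\mathrel{\theta_1}\pi_2$, which gives $\lambda(x)=\lambda(y)=0$.
\end{proof}

Fix a finite idempotent \SDm{} algebra $\algA$. Among the subclones of its
clone which do not count take one with the fewest ternary operations, and let
$\clo$ be the clone generated by these ternary operations. Counting depends
only on the ternary operations, so
\begin{center}
  \emph{$\clo$ does not count, but every proper subclone of $\clo$ does.}
\end{center}
The reduct in Theorem~\ref{thm:convex} is $(A;\clo)$. From now on
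\emph{algebra} means a finite non-empty member of the variety it generates.
Each $t\in\clo$ thus acts on every algebra, and the identities of $\clo$ hold
there.

\subsection{Ideals}
Let $D$ be a non-empty subset of an algebra $B$. We say that $i$ is a
\emph{$D$-position} of $t\in\clo$ if $t(b_1,\dotsc,b_n)\in D$ for all
$b_1,\dotsc,b_n\in B$ with $b_i\in D$. The set $D$ is an \emph{ideal} (a binary
absorbing set) if both positions of some binary $f\in\clo$ are $D$-positions.
The analogue of the next lemma for minimal Taylor algebras is proved
in~\cite{Minimal}; its ``if'' part corresponds to Zhuk's lemma on projective
subuniverses~\cite{Strong}.

\begin{lemma}\label{lem:ideal}
  The set $D$ is an ideal if and only if every operation of $\clo$ has a
  $D$-position. In particular ideals are subuniverses.
\end{lemma}
\begin{proof}
  Suppose every operation has a $D$-position, but $D$ is not an ideal. Then
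  each binary $g$ has exactly one $D$-position. Put $\lambda(g)=1\in\mathbb Z$
  if it is the first, and $\lambda(g)=0$ otherwise. For a ternary $t$ with
  $D$-position $1$, $2$ or $3$, equation~\eqref{eq:measure} reads $1=1+0$,
  $1=0+1$ or $0=0+0$. So $\clo$ counts, a contradiction.

  Conversely, let $f$ witness that $D$ is an ideal. The operations which have a
  $D$-position form a subclone $\clo'$, and it suffices to show that $\clo'$
  does not count. Let $\lambda$ be a measure on $\clo'$. For binary $g\in\clo$
  put
  \[
    \lambda_1(g)=\lambda\bigl(f(g(x,y),y)\bigr),\qquad
    \lambda_2(g)=\lambda\bigl(f(y,g(x,y))\bigr).
  \]
  For every ternary $t\in\clo$ the operations $f(t(x_1,x_2,x_3),x_3)$ and
  $f(x_3,t(x_1,x_2,x_3))$ lie in $\clo'$. Equation~\eqref{eq:measure} for them
  says that $\lambda_1$ and $\lambda_2$ are measures on $\clo$. Hence
  $\lambda_1(x)=\lambda_2(x)=0$. Now~\eqref{eq:measure} for the ternary
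  operation $f(x_1,x_2)$ gives
  \[
    \lambda(x)=\lambda(f(x,y))+\lambda(f(y,x))=\lambda_1(x)+\lambda_2(x)=0.
    \qedhere
  \]
\end{proof}

An algebra is \emph{ideal-free} if its only ideal is the whole universe.
\begin{fact}\label{fact:product}
  Finite products of ideal-free algebras are ideal-free.
\end{fact}
\begin{proof}
  Let $D$ be an ideal of $B\times B'$. Its projection to $B$ is an ideal, so it
  equals $B$. For each $b\in B$ the set $\{b':(b,b')\in D\}$ is therefore
  non-empty. By idempotence it is an ideal, so it equals $B'$.
\end{proof}

\section{Tools: one operation for all absorption}\label{sect:abs}
We evaluate terms, built from symbols for the operations of $\clo$, on
non-empty \emph{subsets} of an algebra $B$. The value $u[X_1,\dotsc,X_n]$ of a
term $u(x_1,\dotsc,x_n)$ is defined recursively. The variable $x_i$ has value
$X_i$. The term $t(u_1,\dotsc,u_k)$ has as its value the set of all
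$t(b_1,\dotsc,b_k)$ with each $b_j$ in the value of $u_j$. So different
occurrences of $x_i$ range over $X_i$ independently.

This evaluation is monotone, and by idempotence the value contains
$X_1\cap\dotsb\cap X_n$. We write $u^i[X]$ for $u[B,\dotsc,B,X,B,\dotsc,B]$
with $X$ in place $i$; then $u^i[X]\supseteq X$. The term $u$ \emph{fills $B$
at $i$} if $u^i[\{b\}]=B$ for all $b\in B$. This holds in particular when $x_i$
does not occur in $u$. The term \emph{fills $B$} if it does so at every $i$.

The next lemma is extracted from Zhuk's proof that centers are ternary
absorbing~\cite{Dichotomy,Strong}. Its second half recasts his doubling of
essential relations as an argument about terms.

\begin{lemma}\label{lem:fill}
  Every ideal-free algebra $B$ is filled by a term in three variables.
\end{lemma}
\begin{proof}
  Assume $|B|>1$. We first find a filling term with any number of variables.
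  For each non-empty $D\subsetneq B$, Lemma~\ref{lem:ideal} gives $t_D\in\clo$
  with no $D$-position, so that $t_D^i[D]\supsetneq D$ for all $i$. For terms
  $s$ and $t$ let
  \[
    s*t=s\bigl(t(x_{11},\dotsc,x_{1l}),\dotsc,t(x_{k1},\dotsc,x_{kl})\bigr),
    \qquad\text{so that}\qquad (s*t)^{ij}[X]=s^i\bigl[t^j[X]\bigr].
  \]
  Let $w$ be the $*$-product of all the $t_D$, in any order. A proper subset
  $D$ passed through its factors never shrinks, and it grows at the factor
  $t_D$ if not earlier. So $w^i[D]\supsetneq D$ for all $i$ and all proper $D$.
  Hence the $*$-product of $|B|$ copies of $w$ fills $B$. Adding unused
  variables, we may assume that it has at least three.

  It remains to turn a filling term $t$ in $n\ge4$ variables into one in $n-1$
  variables. Consider the terms $u(x_1,\dotsc,x_{n-1})$ which fill $B$ at
  $1,\dotsc,n-2$; the variable $x_{n-1}$ is one of them. Choose such a $u$
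  maximizing $\sum_{b\in B}|u^{n-1}[\{b\}]|$, and put
  \[
    u'=t(x_1,\dotsc,x_{n-2},u,u),\qquad u''=t(u,\dotsc,u,x_1,x_2).
  \]
  Both terms fill $B$ at each $i\le n-2$. Indeed, with $\{b\}$ in place $i$ and
  $B$ elsewhere, $u$ has value $B$, so at most one argument of $t$ differs from
  $B$.

  Now put $\{b\}$ in place $n-1$ and $B$ elsewhere, and let
  $D=u^{n-1}[\{b\}]$. Since $n\ge4$, the values of $u'$ and $u''$ are
  \[
    t[B,\dotsc,B,D,D]\supseteq D\qquad\text{and}\qquad
    t[D,\dotsc,D,B,B]\supseteq D.
  \]
  This holds for every $b$, so by the choice of $u$ both inclusions are
  equalities. The operation $t(x,\dotsc,x,y,y)$ then shows that $D$ is an
  ideal. Hence $D=B$, and $u$ fills $B$ at $n-1$ as well.
\end{proof}

For a ternary $m\in\clo$, a non-empty subuniverse $C$ of an algebra $E$ is
\emph{$m$-absorbing} if $m(e_1,e_2,e_3)\in C$ whenever at least two of
$e_1,e_2,e_3\in E$ lie in $C$.

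Let $B$ be ideal-free, let $R\le E\times B$ project onto $E$, and put
$N(e)=\{b:(e,b)\in R\}$. If the set $\{e\in E:N(e)=B\}$ is non-empty we call
it, following Zhuk, a \emph{center} of $E$ (with respect to $B$).

\begin{proposition}\label{prop:m}
  There is a ternary $m\in\clo$ such that all centers and all ideals, in all
  algebras, are $m$-absorbing subuniverses.
\end{proposition}
\begin{proof}
  For $R$ and $N$ as above, induction on a term $u$ gives
  \[
    N(u(e_1,\dotsc,e_n))\supseteq u[N(e_1),\dotsc,N(e_n)].
  \]
  So a center with respect to $B$ is a subuniverse, and it is $m$-absorbing
  whenever $m$ is defined by a ternary term filling $B$.

  Suppose that each of the finitely many ternary $m\in\clo$ fails for some
  center, with respect to $B_m$ say. By Fact~\ref{fact:product} and
  Lemma~\ref{lem:fill} some ternary term fills $\prod_mB_m$, and hence fills
  every $B_m$. The operation defined by this term yields a contradiction. Thus
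  one $m$ works for all centers.

  For a binary $f\in\clo$ put
  \[
    m'(x,y,z)=f\bigl(m(x,y,z),f(m(y,z,x),m(z,x,y))\bigr).
  \]
  Every $m$-absorbing subuniverse is $m'$-absorbing. So is every ideal $D$
  witnessed by $f$. Indeed, $m$ has a $D$-position by Lemma~\ref{lem:ideal}, so
  if one of $x,y,z$ lies in $D$ then one of the three values of $m$ does, and
  then the value of $m'$ does too. Replacing $m$ by $m'$ for each of the
  finitely many $f$ in turn completes the proof.
\end{proof}

We fix this $m$, and from now on \emph{absorbing} means $m$-absorbing. Images
and preimages of absorbing subuniverses under surjective homomorphisms are
absorbing. If an absorbing subuniverse meets a subalgebra, the intersection is
absorbing in that subalgebra.

\section{Tools: simple algebras without absorption}\label{sect:plain}
Call an algebra \emph{plain} if it is simple and has no proper absorbing
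subuniverse. Proposition~\ref{prop:m} has the following immediate consequence.
\begin{fact}\label{fact:center}
  A plain algebra $Q$ is ideal-free. If $B$ is ideal-free and $R\le Q\times B$
  projects onto $Q$ and contains $\{q\}\times B$ for some $q$, then $R$ is
  full.
\end{fact}
The two lemmas below are small counterparts of the Absorption
Theorem~\cite{Cyclic} and of the description of subdirect products
in~\cite{BW}. The proof of the first is the standard passage from a linked
relation to a center, compare~\cite{Strong,Minimal}.

\begin{lemma}\label{lem:binary}
  If $Q$ and $Q'$ are plain, then every subdirect $R\le Q\times Q'$ is full or
  is the graph of a bijection.
\end{lemma}
\begin{proof}
  View $R$ as a bipartite graph. We first treat a special case: \emph{if every
  two elements of $Q$ have a common neighbour, then $R$ is full.} Suppose that
  every $k\ge2$ elements of $Q$ have a common neighbour, and fix
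  $q_1,\dotsc,q_{k-1}\in Q$. The subuniverse
  \[
    \{(a,b)\in Q^2: a,b,q_1,\dotsc,q_{k-1}\text{ have a common neighbour}\}
  \]
  contains $Q\times\{q_1\}$ and $\{q_1\}\times Q$, so it is full by
  Fact~\ref{fact:center}. Thus every $k+1$ elements have a common neighbour. By
  induction some element of $Q'$ is adjacent to all of $Q$, and $R$ is full by
  Fact~\ref{fact:center} applied to $Q'$.

  Now let $R$ be any subdirect subuniverse which is not the graph of a
  bijection. By symmetry assume that two distinct elements of $Q$ have a common
  neighbour. The relation $T\le Q^2$ of having a common neighbour is reflexive
  and symmetric. Its transitive closure is a congruence other than equality, so
  it is full. Hence the relational power $T^{2^j}$ is full for some $j$. If
  $j>0$, the special case applied to $T^{2^{j-1}}\le Q^2$ shows that this power
  is full too. So $T$ is full, and the special case applies to $R$.
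\end{proof}

The next proof is an Eckmann--Hilton argument, in the spirit of~\cite{Taylor}.
\begin{lemma}\label{lem:ternary}
  If $Q_1,Q_2,Q_3$ are plain and the three binary projections of
  $R\le Q_1\times Q_2\times Q_3$ are full, then $R$ is full.
\end{lemma}
\begin{proof}
  Suppose $R$ is not full. Fixing the value of one coordinate leaves a
  subdirect subuniverse of the product of the other two algebras. By
  Facts~\ref{fact:product} and~\ref{fact:center} it is not full, so by
  Lemma~\ref{lem:binary} it is the graph of an isomorphism.

  Pick $(e_1,e_2,0)\in R$. Identify $Q_1$ and $Q_2$ with $Q=Q_3$ through the
  isomorphisms obtained by fixing $e_2$ and $e_1$ respectively. Then $R$ is the
  graph of a cancellative binary operation $+$ on $Q$ with neutral element $0$.
  Since $R$ is a subuniverse,
  \begin{equation}\label{eq:plus}
    t(\tuple a+\tuple b)=t(\tuple a)+t(\tuple b)
    \qquad\text{for all }t\in\clo,
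  \end{equation}
  where tuples are added coordinatewise.

  Take a ternary term filling $Q$ and give each occurrence of a variable its
  own name. We obtain $s(\tuple x,\tuple y,\tuple z)\in\clo$ which maps onto
  $Q$ even when any one of the three groups of arguments is set to zero. So any
  $a,b,c\in Q$ can be written as
  \[
    a=s(\tuple 0,\tuple y,\tuple z),\qquad
    b=s(\tuple x',\tuple 0,\tuple z'),\qquad
    c=s(\tuple x'',\tuple y'',\tuple 0).
  \]
  In each coordinate one of these three tuples is zero, so the tuples
  associate, and~\eqref{eq:plus} gives $(a+b)+c=a+(b+c)$. In the same way
  $s(\tuple x,\tuple 0,\tuple 0)$ commutes with every
  $s(\tuple 0,\tuple y,\tuple z)$, that is, with every element of $Q$. By
  symmetry so do $s(\tuple 0,\tuple y,\tuple 0)$ and
  $s(\tuple 0,\tuple 0,\tuple z)$. Every element is a sum of three elements of
  these forms, so $+$ is commutative. Being finite and cancellative, $(Q,+)$ is
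  an abelian group.

  Choose $a\neq0$ and put $\lambda(g)=g(a,0)$ for binary $g\in\clo$.
  By~\eqref{eq:plus} we have $t(a,a,0)=t(a,0,0)+t(0,a,0)$ for all ternary $t$.
  So $\lambda$ is a measure with $\lambda(x)=a\ne0$, although $\clo$ does not
  count.
\end{proof}

\section{There are convex sets in every algebra}\label{sect:convex}
We prove Theorem~\ref{thm:convex} by establishing a Helly property for three
successively larger families of sets. The first two are adapted from
Zhuk~\cite{Strong} and Brady~\cite{Brady}, and we keep their names.

\subsection{Strong subuniverses}
A \emph{fibre} of an algebra $B$ is a set $h^{-1}(q)$, where $h$ is a
homomorphism of $B$ onto a plain algebra $Q$ and $q\in Q$. A subuniverse is
\emph{strong} in $B$ if it is absorbing or a fibre. In particular $B$ is strong
in itself. Preimages of strong subuniverses under surjective homomorphisms are
strong.

Every algebra with at least two elements has a proper strong subuniverse.
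Indeed, if it has no proper absorbing subuniverse, then its quotient by a
maximal proper congruence is plain.

\begin{lemma}\label{lem:strong}
  Let $B$ be an algebra.
  \begin{enumerate}
    \item If $C,D$ are strong in $B$ and intersect, then $C\cap D$ is strong
      in $C$.
    \item If $C_1,C_2,C_3$ are strong in $B$ and intersect pairwise, then they
      have a common element.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In both items we may assume that the sets are distinct. If two distinct
  fibres $g^{-1}(p)$ and $h^{-1}(q)$ intersect, then the image of $(g,h)$ is
  not the graph of a bijection, so it is full by Lemma~\ref{lem:binary}. It
  follows that
  \begin{equation}\label{eq:onto}
    h(C)=Q\quad\text{whenever a strong $C$ meets a fibre
    $h^{-1}(q)\neq C$ of $h\colon B\to Q$.}
  \end{equation}
  We have just seen this when $C$ is a fibre. When $C$ is absorbing, $h(C)$ is
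  absorbing in the plain algebra $Q$.

  For item 1, if $D$ is absorbing then $C\cap D$ is absorbing in $C$. If $D$ is
  a fibre then $C\cap D$ is a fibre of $C$, by~\eqref{eq:onto}.

  For item 2, suppose first that all three sets are absorbing. Choose $c_i$ in
  the two sets other than $C_i$; then $m(c_1,c_2,c_3)$ lies in all three.
  Suppose next that all three are fibres, of $h_1,h_2,h_3$. The image of
  $(h_1,h_2,h_3)$ has full binary projections, so it is full by
  Lemma~\ref{lem:ternary}, and the fibres meet. In the remaining case we may
  assume that $C_2$ is absorbing and that $C_3=h^{-1}(q)$ is a fibre. Then $h$
  maps $C_1$ onto $Q$ by~\eqref{eq:onto}, and $C_1\cap C_2$ is absorbing in
  $C_1$. So $h(C_1\cap C_2)$ is absorbing in $Q$, equals $Q$, and contains $q$.
\end{proof}

\subsection{Stable subuniverses}
A subuniverse $S$ is \emph{stable} in $B$ if there is a chain
$B=S_0\supseteq S_1\supseteq\dotsb\supseteq S_k=S$ in which each member is
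strong in the previous one. By the remarks above, preimages of stable
subuniverses under surjective homomorphisms are stable, and every stable
subuniverse contains a stable singleton.

\begin{lemma}\label{lem:stable}
  If $S^1,\dotsc,S^n$ are stable in $B$ and intersect pairwise, then their
  intersection is non-empty and stable in $B$.
\end{lemma}
\begin{proof}
  Choose chains $B=S^r_0\supseteq\dotsb\supseteq S^r_k=S^r$, repeating members
  to make the lengths equal. For $\tuple i\in\{0,\dotsc,k\}^n$ put
  $G(\tuple i)=\bigcap_rS^r_{i_r}$, and let $\tuple e_r$ be the $r$-th unit
  vector. We show by induction on $\sum_ri_r$ that \emph{$G(\tuple i)$ is
  non-empty, and is strong in $G(\tuple i-\tuple e_r)$ whenever $i_r>0$.} The
  lemma then follows by raising the coordinates one at a time from
  $(0,\dotsc,0)$ to $(k,\dotsc,k)$.

  The statement is clear if $\tuple i$ has at most one non-zero entry. If it
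  has exactly two, then $G(\tuple i)$ is non-empty by assumption. If it has
  non-zero entries at distinct places $r,s,t$, put
  $\tuple j=\tuple i-\tuple e_r-\tuple e_s-\tuple e_t$. By induction
  $G(\tuple j+\tuple e_r)$, $G(\tuple j+\tuple e_s)$ and
  $G(\tuple j+\tuple e_t)$ are strong in $G(\tuple j)$ and intersect pairwise.
  Their intersection $G(\tuple i)$ is non-empty by Lemma~\ref{lem:strong}(2).

  Finally, given $r$ with $i_r>0$, pick $s\ne r$ with $i_s>0$. By induction
  $G(\tuple i-\tuple e_r)$ and $G(\tuple i-\tuple e_s)$ are strong in
  $G(\tuple i-\tuple e_r-\tuple e_s)$. Their intersection $G(\tuple i)$ is
  strong in $G(\tuple i-\tuple e_r)$ by Lemma~\ref{lem:strong}(1).
\end{proof}

\subsection{Convex sets}
A subset of an algebra $B$ is \emph{convex} if it equals $g(S)$ for some
algebra $P$, some surjective homomorphism $g\colon P\to B$ and some $S$ stable
in $P$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
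  Universes are convex, and so are surjective images of convex sets. Property
  (C3) holds because it holds for stable subuniverses.

  We treat preimages and intersections together. For $i=1,\dotsc,n$ let
  $h_i\colon E\to B_i$ be a surjective homomorphism and let $K_i=g_i(S_i)$ be
  convex in $B_i$, where $g_i\colon P_i\to B_i$ is surjective and $S_i$ is
  stable in $P_i$. Assume that the sets $h_i^{-1}(K_i)$ intersect pairwise. The
  algebra
  \[
    P=\{(e,p_1,\dotsc,p_n)\in E\times P_1\times\dotsb\times P_n:
        h_i(e)=g_i(p_i)\text{ for all }i\}
  \]
  projects onto $E$ and onto each $P_i$. So the set $S_i'$ of its tuples with
  $p_i\in S_i$ is stable in $P$. For every set $I$ of indices, the projection
  of $\bigcap_{i\in I}S_i'$ to $E$ is $\bigcap_{i\in I}h_i^{-1}(K_i)$. Hence
  the $S_i'$ intersect pairwise. By Lemma~\ref{lem:stable} their intersection
  is stable, so $\bigcap_ih_i^{-1}(K_i)$ is convex. The case $n=1$ completes
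  (C1), and the case where all $h_i$ are the identity is (C2).
\end{proof}

\section{There is a solution to every SLAC instance}\label{sect:solution}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Regard the domains and constraint relations of a SLAC instance as algebras in
  the variety given by Theorem~\ref{thm:convex}. By $1$-consistency the
  projections $R\to A_{x_i}$ are surjective homomorphisms. A step takes a
  preimage under one of them and then an image under another. So by (C1), if
  $K$ is convex in $A_x$ and $p$ leads from $x$ to $y$, then $K+p$ is convex in
  $A_y$.

  We go through the variables in any order, choosing $a_x\in A_x$ so that
  $\{a_x\}$ is convex in $A_x$ and
  \begin{equation}\label{eq:inv}
    a_y\in\{a_x\}+p\quad
    \text{for all evaluated $x,y$ and all path-patterns $p$ from $x$ to $y$.}
  \end{equation}
  Let $z$ be the next variable. Consider $A_z$ together with all the sets
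  $\{a_x\}+p$, where $x$ is evaluated and $p$ leads from $x$ to $z$. These sets
  are convex in $A_z$. They intersect pairwise: $\{a_x\}+p$ meets $\{a_y\}+q$
  because $a_y\in\{a_x\}+p-q$ by~\eqref{eq:inv}. By (C2) and (C3) their
  intersection contains a convex singleton $\{a_z\}$. Now~\eqref{eq:inv} holds
  for patterns from earlier variables to $z$, and by reversal for patterns from
  $z$ to earlier variables. For cycles at $z$ it holds by
  Definition~\ref{def:slac}.

  Once all variables are evaluated, take a constraint $((x_1,\dotsc,x_n),R)$.
  The sets $\{r\in R:r_i=a_{x_i}\}$ are convex in $R$ by (C1). They intersect
  pairwise, by~\eqref{eq:inv} for the single steps through this constraint. By
  (C2) they have a common element, which means that
  $(a_{x_1},\dotsc,a_{x_n})\in R$.
\end{proof}

\appendix
\section{Convex sets and $pq$ instances}
A $1$-consistent instance is a \emph{$pq$ instance} if, for all $x$, all
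$a\in A_x$ and all cycles $p,q$ at $x$, we have $a\in\{a\}+j(p+q)+p$ for some
$j\ge0$. Here $j(p+q)$ denotes $p+q$ repeated $j$ times.
Theorem~\ref{thm:convex} also gives the strengthening proved
in~\cite[Theorem A.2]{Kozik}; compare Brady's theorem on weakly consistent
instances~\cite[Theorem 3.15.12]{Brady}.

\begin{theorem}
  If $\algA$ is a finite idempotent \SDm{} algebra, then all $pq$ instances
  over $\algA$ are solvable.
\end{theorem}
\begin{proof}
  A \emph{pin} is a pair $(x,K)$ with $K$ convex in $A_x$. Its
  \emph{successors} are the pins $(y,K+p)$, where $p$ leads from $x$ to $y$.
  Pins $(x,K)$ and $(y,L)$ are \emph{compatible} if $K+p$ meets $L$ for every
  $p$ from $x$ to $y$. This relation is symmetric, and it is preserved when
  either pin is replaced by a successor.

  Let $\mathcal P$ be a maximal set of pins in which any two members, equal or
  not, are compatible. By maximality $\mathcal P$ is closed under successors.

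  \begin{claim}
    A pin compatible with all members of $\mathcal P$ belongs to $\mathcal P$.
  \end{claim}
  Suppose the set $\mathcal U$ of counterexamples is non-empty. Successors of
  its members lie in $\mathcal U\cup\mathcal P$. Choose $(x,K)\in\mathcal U$
  with the fewest successors in $\mathcal U$, and let $p$ be a cycle at $x$. If
  $(x,K+p)\in\mathcal P$, then $K$ meets $K+p$ by compatibility along the empty
  pattern. If $(x,K+p)\in\mathcal U$, then by the choice of $(x,K)$ the two
  pins have the same successors in $\mathcal U$. So $K+p+q=K$ for some cycle
  $q$, and each $a\in K$ lies in some $\{a\}+j(p+q)+p\subseteq K+p$. In both
  cases $K$ meets $K+p$. Thus $(x,K)$ is compatible with itself and can be
  added to $\mathcal P$. This contradiction proves the claim.

  For each $x$, the sets $K$ with $(x,K)\in\mathcal P$ intersect pairwise. By
  (C2) and (C3) some convex singleton $\{a_x\}$ lies in all of them. Since
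  $\mathcal P$ is closed under successors, $(x,\{a_x\})$ is compatible with all
  members of $\mathcal P$, and so it belongs to $\mathcal P$. The elements
  $a_x$ therefore satisfy~\eqref{eq:inv}, and the last paragraph of
  section~\ref{sect:solution} shows that they form a solution.
\end{proof}

\end{document}
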